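\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\DiNat}{\mathsf{DiNat}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\op}{\mathit{op}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}

\title{\bf Dinatural Transformations in Topology:\\
Composition and Full Completeness}
\author{Claude}
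\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dinatural transformations do not compose in general, and so form only a
paracategory. We show that the obstruction disappears in topology. Take a
category enriched in compactly generated Hausdorff spaces, with countable
enriched limits and colimits. All composites of dinatural transformations
between enriched functors satisfy the hexagon at an arrow $X\to Y$ if and only
if there is some arrow $Y\to X$. Over non-empty spaces, dinatural
transformations therefore form a cartesian closed category. We prove that the
free cartesian closed category embeds in it \emph{fully} and faithfully: the
dinatural transformations between simple types are exactly the $\lambda$-terms.
This is a converse to the theorem of Girard, Scedrov and Scott, and it assumes
no uniformity. We deduce that a continuous functional of finite type over Baire
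space is $\lambda$-definable if and only if it is invariant under all
homeomorphisms.
\end{abstract}

\tableofcontents

\section{Introduction}

This work starts from two questions about the dinatural transformations of
Dubuc and Street \cite{DS}. The first is when they \emph{compose}. Their
failure to do so was a motivating example for Freyd's paracategories
\cite{Freyd}, whose theory was developed by Hermida and Mateus \cite{HM1,HM2}.
The second is how well they capture \emph{parametric polymorphism}, the role
proposed for them by Bainbridge, Freyd, Scedrov and Scott \cite{BFSS}. Girard,
Scedrov and Scott \cite{GSS} proved that every simply typed $\lambda$-term is
dinatural in every cartesian closed category. In sets the converse is false.

The known answers to the first question restrict the transformations. One may
strengthen the definition \cite{PR}. One may require a graph attached to the
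composite to be acyclic; Petri\'c \cite{Petric}, and independently McCusker and
Santamaria \cite{MS}, showed that this is sufficient, and essentially necessary
if nothing is known about the categories. One may also work in a realizability
model, where one program computes all the components \cite{BFSS,FRR}. The
difficulty persists in current work: the directed type theory of \cite{LLV}
has only restricted cut rules because of it.

The known answers to the second question also use extra structure. Blute and
Scott \cite{BS} obtain full completeness for multiplicative linear logic with
the mix rule, using dinatural transformations subject to equivariance and
additivity conditions. Realizability gives definability for algebraic types
\cite{HRR} and, over an algebra of partial involutions, for ML types
\cite{AL}. Pistone \cite{Pistone} proves a syntactic converse to \cite{GSS},
for transformations already given by an untyped $\lambda$-term.

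We show that in Steenrod's category of compactly generated Hausdorff spaces
both questions have a positive answer for \emph{all} dinatural
transformations, with the original definition. Two conditions are needed:
\begin{itemize}
\item the functors act continuously on spaces of maps, as the functors defined
by types automatically do;
\item the variables range over non-empty spaces.
\end{itemize}

Our first step is to locate the failure of composition. Call an arrow
\emph{safe} if every composite of dinatural transformations satisfies the
hexagon at that arrow. In an ordinary small category only the isomorphisms are
safe (Proposition~\ref{prop:discrete}). In a topological category with
countable limits and colimits, an arrow is safe exactly when there is some
arrow in the opposite direction (Theorem~\ref{thm:compose}). Thus dinatural
transformations compose over non-empty spaces and over pointed spaces, whether
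or not their graphs have cycles.

The next step is to compute the resulting category at simple types. The
technical part of the paper is \S\ref{sec:algebras}, where we build a space of
well-founded trees whose binders range over highly homogeneous spaces of names.
Its symmetric elements are exactly the normal forms. Our main result
(Theorem~\ref{thm:full}) follows: over non-empty spaces, every dinatural
transformation between types built with $1$, $\times$ and $\to$ is denoted by a
$\lambda$-term, unique up to $\beta\eta$-equality.

We end with a statement about one space (Corollary~\ref{cor:baire}): a
continuous functional over Baire space is $\lambda$-definable if and only if it
is fixed by all homeomorphisms. Invariance under permutations was used by
L\"auchli \cite{Lauchli} to characterise intuitionistic provability. In sets it
does not characterise definability, for which Plotkin \cite{Plotkin} and Jung
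and Tiuryn \cite{JT} used Kripke logical relations. For continuous functionals
it is enough. Unlike the sheaf representation of Awodey \cite{Awodey}, the
model involves no space built from the syntax.

\section{The paracategory of dinatural transformations}
\label{sec:dinat}

A \textbf{space} is a compactly generated Hausdorff space. Products, subspaces
and function spaces are formed in the category $\K$ of spaces (see
\S\ref{app:k}). A \textbf{topological category} is a category enriched in $\K$.
An ordinary category is one with discrete hom-spaces. A \textbf{bivariant
functor} from $\C$ to $\D$ is a functor $F:\C^{\op}\times\C\to\D$ which is
continuous on hom-spaces. We constantly use the rule
\[ F(f',g')\,F(f,g)=F(ff',g'g). \]

A \textbf{family} $\gamma:F\to G$ is an arbitrary collection of arrows
$\gamma_X:F(X,X)\to G(X,X)$. It \textbf{satisfies the hexagon} at $h:X\to Y$ if
\[ G(1,h)\,\gamma_X\,F(h,1)=G(h,1)\,\gamma_Y\,F(1,h)\ :\ F(Y,X)\to G(X,Y), \]
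and it is \textbf{dinatural} if it does so at every $h$. Families compose
componentwise. As in \cite[\S2]{HM1}, the dinatural ones form a paracategory
$\DiNat(\C,\D)$, in which a composite is defined when it is again dinatural.

\begin{definition}[Safe arrow]
An arrow $h$ of $\C$ is \textbf{safe} if, for every topological category $\D$
and all dinatural $\alpha:F\to G$ and $\beta:G\to H$ between bivariant functors
from $\C$ to $\D$, the family $\beta\alpha$ satisfies the hexagon at $h$.
\end{definition}

So all arrows of $\C$ are safe if and only if every $\DiNat(\C,\D)$ is a
category.

\begin{lemma}\label{lem:safe}
Safe arrows are closed under composition.
\end{lemma}
\begin{proof}
If $\gamma:F\to H$ satisfies the hexagon at $h:X\to Y$ and at $k:Y\to Z$, then
\[ H(1,kh)\,\gamma_X\,F(kh,1)=H(h,k)\,\gamma_Y\,F(k,h)
   =H(kh,1)\,\gamma_Z\,F(1,kh). \qedhere \]
\end{proof}

\begin{lemma}[Retracts]\label{lem:retract}
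Let $\alpha:F\to G$ be dinatural, and let $i:X\to U$ and $r:U\to X$ satisfy
$ri=1$. Then $\alpha_X=G(i,r)\,\alpha_U\,F(r,i)$.
\end{lemma}
\begin{proof}
Compose the hexagon at $i$ with $G(1,r)$ on the left and $F(r,1)$ on the right.
\end{proof}

\begin{example}\label{ex:sets}
Here is a failure of composition of a familiar kind (cf.\ \cite{BFSS}). For a
non-empty set $X$ and $f:X\to X$, let $\beta_X(f):X\times X\to X$ be the first
projection if $f$ has exactly two fixed points, and the second otherwise. This
is dinatural, because $uh$ and $hu$ have equally many fixed points. Its
composite with the dinatural family of identity maps is the first projection on
a two-element set and the second on a three-element set. This composite is not
dinatural, and so $\beta$ is not $\lambda$-definable either.
\end{example}

Without a topology such failures are unavoidable. The next result is included
for contrast and is not used later.

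\begin{proposition}\label{prop:discrete}
In a small ordinary category, an arrow is safe if and only if it is invertible.
\end{proposition}
\begin{proof}
At an isomorphism $h:X\to Y$ the hexagon is equivalent to
$G(h^{-1},h)\gamma_X=\gamma_YF(h^{-1},h)$, and such equations compose.

Conversely let $h:X\to Y$ be safe. Put $F(P,Q)=\C(X,Q)$. Let $G(P,Q)$ be the
set of tuples $(A;\,m:P\to A,\ b:X\to A,\ n:A\to Q)$ modulo the equivalence
generated by
\[ (A;m,b,nf)\sim(B;fm,fb,n)\qquad(f:A\to B). \]
Let $H$ be constant at the set of triples $(A,\,w:A\to A,\ b:X\to A)$ modulo
the equivalence generated by
\begin{equation}\label{eq:shift}
(A,gf,b)\sim(B,fg,fb)\qquad(f:A\to B,\ g:B\to A).
\end{equation}
Define $\alpha_A(b)=[A;1,b,1]$ and $\beta_P[A;m,b,n]=[A,mn,b]$; the latter is
well defined by \eqref{eq:shift}. The hexagon for $\alpha$ is an instance of
the relation defining $G$. Both sides of the hexagon for $\beta$ at $f$ send
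$[A;m,b,n]$ to $[A,mfn,b]$. So both are dinatural, and safety of $h$ gives
$[X,1,1]=[Y,1,h]$.

We now use a variant of shift equivalence \cite{Williams}. Relate $(A,w,b)$ to
$(B,v,b')$ if there are $R:A\to B$, $S:B\to A$ and $k,l\ge0$ with
\[ Rw=vR,\quad Sv=wS,\quad SR=w^l,\quad RS=v^l,\quad Rb=v^kb'. \]
This relation is reflexive. It is transitive: compose the arrows and add the
exponents. It contains \eqref{eq:shift} and its converse: take
$(R,S,k,l)=(f,g,0,1)$ and $(g,f,1,1)$. Hence it relates $(X,1,1)$ to $(Y,1,h)$,
which says that $h=R$ has an inverse $S$.
\end{proof}

\section{Safe arrows in topological categories}
\label{sec:compose}

By Lemma~\ref{lem:retract}, the component of a dinatural transformation at a
retract of $U$ depends continuously on the retraction. We use this by making
copies of one object converge to another inside a single large object.

\begin{definition}[Fibre power]
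A \textbf{fibre power} of $h:X\to Y$ is an object $U$ with arrows $r_n:U\to X$
$(n\in\NN)$ such that, for every object $V$, composition with the $r_n$ is a
homeomorphism
\[ \C(V,U)\ \cong\ \{(f_n)\in\C(V,X)^{\NN}\mid hf_n\text{ is independent of }n\}. \]
We write $r_\infty:U\to Y$ for the common value of the $hr_n$. A
\textbf{pushout power} is a fibre power in $\C^{\op}$.
\end{definition}

These are countable limits and colimits in the enriched sense. A sequence of
arrows $u_n:V\to U$ converges to $u$ as soon as $r_mu_n=r_mu$ for all $n\ne m$.

Suppose that $h$ has a fibre power $U$ and a section $s$. Define $i_n:X\to U$
and $i_\infty:Y\to U$ by
\begin{equation}\label{eq:in}
r_ni_n=1,\qquad r_mi_n=sh\quad(m\ne n),\qquad r_mi_\infty=s
\qquad(m,n\in\NN).
\end{equation}
Then $r_\infty i_\infty=1$. Put $e_n=i_nr_n$ for $n\le\infty$. For distinct
$m,n\in\NN$ we have $r_mi_n=r_mi_\infty h$ and
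$r_me_n=sr_\infty=r_me_\infty$. Therefore
\begin{equation}\label{eq:conv}
i_n\longrightarrow i_\infty h,\qquad e_n\longrightarrow e_\infty
\qquad(n\to\infty).
\end{equation}

\begin{theorem}[Composition]\label{thm:compose}
Let $\C$ be a topological category.
\begin{enumerate}
\item\label{it:split} A split epimorphism which has a fibre power is safe. So
is a split monomorphism which has a pushout power.
\item\label{it:iff} Suppose that $\C$ has binary products, fibre powers of
split epimorphisms and pushout powers of split monomorphisms. Then $h:X\to Y$
is safe if and only if $\C(Y,X)\neq\emptyset$. Consequently $\DiNat(\C,\D)$ is
a category for every $\D$ if and only if no hom-space of $\C$ is empty.
\end{enumerate}
\end{theorem}
\begin{proof}
(\ref{it:split}) Let $h:X\to Y$ be a split epimorphism with fibre power $U$.
Let $\alpha:F\to G$ and $\beta:G\to H$ be dinatural, and put
$\gamma=\beta\alpha$. Consider the continuous map
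\[ \Theta:\C(X,U)\times\C(U,U)\to\D(F(Y,X),H(X,Y)), \]
\[ \Theta(p,e)=H(p,r_\infty)\,\beta_U\,G(e,e)\,\alpha_U\,F(r_\infty,p). \]
Apply Lemma~\ref{lem:retract} to $\alpha$ and to $\beta$ separately. It shows
that
\[ H(i_n,r_n)\,\beta_U\,G(e_n,e_n)\,\alpha_U\,F(r_n,i_n) \]
equals $\gamma_X$ for finite $n$, and equals $\gamma_Y$ for $n=\infty$. Since
$hr_n=r_\infty$, we get
\[ \Theta(i_n,e_n)=H(1,h)\,\gamma_X\,F(h,1)\quad(n\in\NN),\qquad
   \Theta(i_\infty h,e_\infty)=H(h,1)\,\gamma_Y\,F(1,h). \]
By \eqref{eq:conv}, the constant sequence on the left converges to the arrow on
the right. Hom-spaces are Hausdorff, so the two are equal.

Exchanging the two arguments turns bivariant functors on $\C$ into bivariant
functors on $\C^{\op}$, with the same hexagons. This gives the statement about
split monomorphisms.

(\ref{it:iff}) Factor $h$ as $\langle1,h\rangle:X\to X\times Y$ followed by the
projection to $Y$. The first arrow is a split monomorphism. If there is an
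arrow $Y\to X$, the second is a split epimorphism, and $h$ is safe by
(\ref{it:split}) and Lemma~\ref{lem:safe}.

Suppose instead that $\C(Y,X)=\emptyset$, and take $\D=\K$. Let
$\alpha:1\to\C(-,-)$ pick out the identities. Let $\beta_A:\C(A,A)\to\{0,1\}$
be constant, with value $1$ exactly when $\C(Y,A)\ne\emptyset$. The hexagon for
$\beta$ at an arrow $A\to B$ has domain $\C(B,A)$. If this is non-empty, then
$\beta_A$ and $\beta_B$ have the same value. So $\beta$ is dinatural. But
$\beta\alpha$ has value $0$ at $X$ and $1$ at $Y$, so $h$ is not safe.

Finally, if all arrows are safe then so is each projection $X\times Y\to X$.
Hence there is an arrow $X\to X\times Y$, and thus an arrow $X\to Y$.
\end{proof}

\begin{remark}
The use of infinitely many copies of $X$ is a form of Eilenberg's swindle. Two
related ideas are the derivation of dinaturality from uniformity in \cite{FRR},
and the theorem of Escard\'o and Streicher \cite{ES} that, in a type-theoretic
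universe, every sequence of types converges to every type up to isomorphism.
Here nothing is assumed about the dependence of $\alpha_X$ on $X$ beyond the
hexagon.
\end{remark}

Theorem~\ref{thm:compose} shows that dinatural transformations compose on every
topological category with a zero object and countable enriched limits and
colimits, such as pointed spaces. In $\K$ itself, the only unsafe arrows are
those from the empty space to a non-empty one. From now on we use two full
subcategories of $\K$:
\[ \K_+=\text{non-empty spaces},\qquad
   \Pol=\text{non-empty zero-dimensional Polish spaces}. \]

\begin{corollary}[The category of dinatural transformations]\label{cor:ccc}
Let $\C$ be $\K_+^q$ or $\Pol^q$, where $q\geq1$ is finite. Then
$\DiNat(\C,\D)$ is a category for every $\D$. The category $\DiNat(\C,\K)$ is
cartesian closed and has finite coproducts. For each object $E$ of $\C$, the
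functor $F\mapsto F(E,E)$ to $\K$ preserves this structure.
\end{corollary}
\begin{proof}
We work in each coordinate. A map $h:X\to Y$ factors as the inclusion
$X\to X+Y$ followed by $[h,1]:X+Y\to Y$. The inclusion splits because $X$ is
non-empty, and it has pushout power $X+\NN\times Y$. The second map is a split
epimorphism. The fibre power in $\K$ of a split epimorphism of $\K_+$ or $\Pol$
is a non-empty closed subspace of a countable power, so it lies in the same
subcategory. Hence all arrows are safe.

The remaining structure is the usual one \cite{BFSS,HM2}. Finite products and
coproducts are pointwise, and $(G^F)(X,Y)=G(X,Y)^{F(Y,X)}$. These functors are
continuous on hom-spaces. A family into a product, or out of a coproduct, is
dinatural if and only if its components are. For $\alpha:H\times F\to G$, the
hexagon at $h:X\to Y$ says that
\[ G(1,h)\,\alpha_X\bigl(H(h,1)u,F(h,1)x\bigr)
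  =G(h,1)\,\alpha_Y\bigl(H(1,h)u,F(1,h)x\bigr) \]
for all $u\in H(Y,X)$ and $x\in F(Y,X)$. This is also the hexagon for the
curried family $H\to G^F$. The universal properties now follow componentwise
from those of $\K$.
\end{proof}

\section{Algebras with names}
\label{sec:algebras}

In the rest of the paper $\C$ is $\K_+^q$ or $\Pol^q$. Consider simple types
over ground types $o_1,\dots,o_q$, and let $\Lambda_q$ be the free cartesian
closed category on them (see \S\ref{app:lambda}). By Corollary~\ref{cor:ccc}
there is a cartesian closed functor
\begin{equation}\label{eq:interp}
\Lambda_q\longrightarrow\DiNat(\C,\K)
\end{equation}
which sends $o_j$ to the functor $(X,Y)\mapsto Y_j$. We write $A(X,Y)$ for the
functor assigned to a type $A$. The space $A(X)=A(X,X)$ is the usual
interpretation of $A$ in $\K$. A closed term $M$ of type $A$ denotes the
dinatural family of its usual values $M_X\in A(X)$.

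To prove that \eqref{eq:interp} is full we replace a higher type by an
algebraic signature, whose arities are spaces.

\subsection{Algebras for a type}

Every \textbf{implicational} type, meaning one built with $\to$ alone, has the
form $A=B_1\to\dots\to B_n\to o_j$ with $n\ge0$. We call the $B_i$ its
\textbf{arguments} and put $|A|=j$.

Fix an implicational type $T$. Let $S$ be the smallest set of types which
contains $T$ and the arguments of each of its members; it is finite. Fix a
non-empty space $N_A$ for each $A\in S$. Its points will serve as names for
variables of type $A$. For a list or context $\Gamma$ with types
$C_1,\dots,C_l\in S$, put $N_\Gamma=N_{C_1}\times\dots\times N_{C_l}$. For
$B\in S$, put $Z_B=N_\Gamma$, where $\Gamma$ lists the arguments of $B$.

\begin{definition}[Algebra]
For $A\in S$ with arguments $B_1,\dots,B_n$, define $\Phi_A:\K^q\to\K$ by
\[ \Phi_A(X)=N_A\times X_{|B_1|}^{\,Z_{B_1}}\times\dots\times
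   X_{|B_n|}^{\,Z_{B_n}}. \]
An \textbf{algebra} $(X,c)$ is an object $X$ of $\K^q$ with continuous maps
$c_A:\Phi_A(X)\to X_{|A|}$ for $A\in S$. A \textbf{homomorphism}
$h:(X,c)\to(Y,d)$ is an arrow of $\K^q$ with $hc_A=d_A\Phi_A(h)$ for all $A$.
\end{definition}

Here and below we omit the index $j$ on the components of an arrow of $\K^q$.
The algebra structures on $X$ are the points of $\Alg(X,X)$, where
\[ \Alg(X,Y)=\prod_{A\in S}Y_{|A|}^{\,\Phi_A(X)}. \]
This is the functor assigned to a simple type, if we add the $N_A$ as ground
types and interpret them as constant functors.

\begin{lemma}[Homomorphisms]\label{lem:hom}
Let $Z$ be a space and let $\beta_X:\Alg(X,X)\to X_j^Z$ be dinatural in
$X\in\C$. Let $h:(X,c)\to(Y,d)$ be a homomorphism which is a split epimorphism
in $\C$. Then $h\circ\beta_X(c)=\beta_Y(d)$.
\end{lemma}
\begin{proof}
Let $s$ be a section of $h$; it need not be a homomorphism. Take the fibre
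power $U$ of $h$, with the arrows \eqref{eq:in}. Define algebra structures on
$U$ by
\[ c^{(n)}_A=i_n\,c_A\,\Phi_A(r_n),\qquad
   c^{(\infty)}_A=i_\infty\,d_A\,\Phi_A(r_\infty). \]
For distinct $m,n\in\NN$,
\[ r_mc^{(n)}_A=s\,h\,c_A\,\Phi_A(r_n)=s\,d_A\,\Phi_A(r_\infty)
   =r_mc^{(\infty)}_A. \]
Since $U$ is a fibre power in $\K^q$, it follows that
$c^{(n)}\to c^{(\infty)}$. Lemma~\ref{lem:retract} gives
$\beta_X(c)=r_n\circ\beta_U(c^{(n)})$ and
$\beta_Y(d)=r_\infty\circ\beta_U(c^{(\infty)})$. So the constant sequence
$h\circ\beta_X(c)=r_\infty\circ\beta_U(c^{(n)})$ converges to $\beta_Y(d)$.
\end{proof}

An algebra $(X,c)$ lets us pass between names and functionals, by the
reflection and reification maps of Berger and Schwichtenberg \cite{BeS}. Define
$\up_A:N_A\to A(X)$ and $\dn_A:A(X)\to X_{|A|}^{Z_A}$ by induction on
$A\in S$. If $A$ has arguments $B_1,\dots,B_n$, then
\begin{align*}
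\up_A(z)(y_1)\cdots(y_n)&=c_A(z,\dn_{B_1}y_1,\dots,\dn_{B_n}y_n),\\
\dn_A(y)(z_1,\dots,z_n)&=y(\up_{B_1}z_1)\cdots(\up_{B_n}z_n).
\end{align*}
We write $\up^c$ and $\dn^c$ to show the algebra structure. For a dinatural
$\alpha:1\to T$, put
\[ \beta^\alpha_X:\Alg(X,X)\to X_{|T|}^{Z_T},\qquad
   \beta^\alpha_X(c)=\dn^c_T(\alpha_X). \]

\begin{lemma}\label{lem:beta}
The family $\beta^\alpha$ is dinatural.
\end{lemma}
\begin{proof}
The expression $\dn^c_T(y)$ is a simply typed $\lambda$-term in the variables
$c$ and $y$, over the ground types $o_j$ and $N_A$. By Corollary~\ref{cor:ccc}
it denotes a dinatural transformation with domain $\Alg\times T$. By the same
corollary, its composite $\beta^\alpha$ with $1\times\alpha$ is dinatural.
\end{proof}

\subsection{Free algebras}

The arities $Z_B$ need not be compact, so we cannot rely on a countable
iteration to produce free algebras. We find them inside terminal coalgebras.

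\begin{proposition}[Free algebra]\label{prop:free}
For each $J\in\K^q$ there are an algebra $(W,c)$ and an arrow $\eta:J\to W$
with the following properties.
\begin{enumerate}
\item\label{it:sum} The maps $\eta$ and $c_A$ give homeomorphisms
$J_j+\coprod_{|A|=j}\Phi_A(W)\cong W_j$.

We call $\eta(x)$ a \textbf{leaf}. We call $c_A(z,k_1,\dots,k_n)$ an
\textbf{$A$-node}, with \textbf{head} $z$. Its \textbf{children} are the points
$k_i(w)$ for $1\le i\le n$ and $w\in Z_{B_i}$.
\item\label{it:wf} The child relation is well-founded.
\item\label{it:univ} For each algebra $(Y,d)$ and arrow $f:J\to Y$ there is a
unique homomorphism $\bar f:(W,c)\to(Y,d)$ with $\bar f\eta=f$.
\item\label{it:pol} If $J\in\Pol^q$ and each $N_A$ is the Cantor space, then
$W\in\Pol^q$.
\end{enumerate}
\end{proposition}
\begin{proof}
(\ref{it:sum}) and (\ref{it:wf}). Define
$\Psi(X)_j=J_j+\coprod_{|A|=j}\Phi_A(X)$. This endofunctor of $\K^q$ preserves
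limits of towers and inclusions of subspaces (\S\ref{app:k}). The limit
$W^\infty$ of $1\leftarrow\Psi1\leftarrow\Psi^21\leftarrow\cdots$ therefore
satisfies $\Psi W^\infty\cong W^\infty$, and we can speak of its leaves, nodes
and children. A \emph{chain} is a sequence of points, each a child of the one
before. Let $W$ be the subspace of points at which no infinite chain starts. It
contains the leaves, and it contains a node if and only if it contains all its
children. So the isomorphism restricts to $\Psi W\cong W$.

(\ref{it:univ}). Uniqueness follows by well-founded induction. For existence,
define a \emph{partial} function $\bar f$ by well-founded recursion:
\[ \bar f(\eta x)=f(x),\qquad
   \bar f\bigl(c_A(z,k_1,\dots,k_n)\bigr)=d_A(z,\bar fk_1,\dots,\bar fk_n), \]
where the second value is defined when all the $\bar fk_i$ are total and
continuous. Call a continuous map $\kappa:K\to W_j$, with $K$ compact
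Hausdorff, \emph{bad} if $\bar f\kappa$ is not both total and continuous. Since
the $W_j$ are compactly generated, it suffices to show that no map is bad.

Let $\kappa$ be bad. The summands in (\ref{it:sum}) cut $K$ into finitely many
clopen pieces, and $\kappa$ is bad on one of them, say $K'$. This is not the
piece of leaves, so on $K'$ we have
$\kappa(t)=c_A(z(t),k_1(t),\dots,k_n(t))$ with $z$ and the $k_i$ continuous.
Suppose that every function $(t,w)\mapsto\bar f(k_i(t)(w))$ were total and
continuous on $K'\times Z_{B_i}$. By currying and continuity of $d_A$, the
function $\bar f\kappa$ would then be total and continuous on $K'$. So there
are an $i$ and a compact $K_1\subseteq K'\times Z_{B_i}$ on which
$\kappa_1(t,w)=k_i(t)(w)$ is bad. For the projection $\pi:K_1\to K$, the point
$\kappa_1(u)$ is a child of $\kappa(\pi u)$ for every $u\in K_1$.

Repeating this gives a tower $K\leftarrow K_1\leftarrow K_2\leftarrow\cdots$ of
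compact Hausdorff spaces. They are non-empty, because they carry bad maps. So
the limit of the tower has a point. That point gives an infinite chain in $W$,
a contradiction.

(\ref{it:pol}). Now the $Z_B$ are compact and metrisable, so each $\Psi^n1$,
and then $W^\infty$, lies in $\Pol^q$ (\S\ref{app:polish}). Let $H_n$ be the
set of points of $W^\infty$ at which a chain with $n$ steps starts. Thus $H_0$
is everything and $H_{n+1}$ consists of the nodes with a child in $H_n$.
Projection along a compact space is a closed map, so by induction each $H_n$ is
closed. The $H_n$ decrease, and the children of a node form a compact set. So a
point of $\bigcap_nH_n$ has a child in $\bigcap_nH_n$, and hence starts an
infinite chain. Therefore $W$ is the complement of $\bigcap_nH_n$. It is open
in $W^\infty$ and contains the leaves, so it lies in $\Pol^q$.
\end{proof}

\subsection{Name spaces and symmetric maps}

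We shall recognise terms among trees by their invariance under renaming, as in
nominal syntax \cite{GP}. Continuity rules out trees which test names for
equality.

\begin{definition}[Name space]\label{def:names}
A \textbf{name space} is a space $N$ with a sequence of distinct points
$\nu_1,\nu_2,\dots$ such that, for every $l\ge0$:
\begin{enumerate}
\item[(a)] the orbit of $(\nu_1,\dots,\nu_l)$ under $\Homeo(N)$ is dense in
$N^l$;
\item[(b)] every point other than $\nu_1,\dots,\nu_l$ is moved by some
homeomorphism which fixes $\nu_1,\dots,\nu_l$.
\end{enumerate}
\end{definition}

The Cantor space $2^{\NN}$, with any sequence of distinct points, is a name
space. Indeed, for each $l$, the $l$-tuples of distinct points form a single
dense orbit. For the general case we adapt Uspenskii's method of making spaces
homogeneous by permuting coordinates \cite{Usp}.

\begin{lemma}\label{lem:names}
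Every non-empty space $P$ is a retract of a name space.
\end{lemma}
\begin{proof}
Let $I$ be the set $P\times\NN$, and let $y_0\in P^I$ be the first projection;
here $P^I$ is the product of $I$ copies of $P$. Let $Y\subseteq P^I$ be the
subspace of points which differ from $y_0$ in finitely many coordinates.
Varying one coordinate exhibits $P$ as a retract of $Y$.

If $\pi$ is a permutation of $I$ with $y_0\pi\in Y$, then also
$y_0\pi^{-1}\in Y$, and $y\mapsto y\pi$ is a homeomorphism of $Y$. Each
$y\in Y$ takes every value in $P$ on a countably infinite set, so $y=y_0\pi$
for some $\pi$. Hence $\Homeo(Y)$ is transitive. Suppose that $y$ is fixed by
all homeomorphisms which fix $y_0$. Using the permutations with $y_0\pi=y_0$,
we see that $y$ is constant on each set $\{p\}\times\NN$. Since $y\in Y$, this
forces $y=y_0$.

Put $N=Y\times2^{\NN}$ and $\nu_i=(y_0,t_i)$, with the $t_i$ distinct. Then $P$
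is a retract of $N$. We can apply a homeomorphism of $Y$ over any clopen subset
of $2^{\NN}$, leaving the rest of $N$ fixed. We can also apply a homeomorphism
of the second factor. So the orbit of $(\nu_1,\dots,\nu_l)$ contains every
tuple with distinct second coordinates, which proves (a). For (b), take a point
$(y,t)$ other than $\nu_1,\dots,\nu_l$. If $t\notin\{t_1,\dots,t_l\}$, move it
by a homeomorphism of $2^{\NN}$ which fixes $t_1,\dots,t_l$. Otherwise
$y\ne y_0$, and we move it by a homeomorphism of $Y$ which fixes $y_0$.
\end{proof}

Assume now that each $N_A$ is a name space. Let $L\in\K_+^q$, and let $(W,c)$
be the free algebra on $L+L$. It has two kinds of symmetry.
\begin{itemize}
\item Let $\tau:(W,c)\to(W,c)$ be the homomorphism which exchanges the two
copies of $L$. It is an involution and fixes no leaf.
\item The group $\mathcal G=\prod_{A\in S}\Homeo(N_A)$ acts on each $N_\Gamma$.
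For $g\in\mathcal G$, define another algebra structure on $W$ by
\[ c^g_A(z,k_1,\dots,k_n)=c_A(gz,k_1g^{-1},\dots,k_ng^{-1}). \]
Let $\hat g:(W,c)\to(W,c^g)$ be the homomorphism which fixes the leaves. Thus
\begin{equation}\label{eq:ghat}
\hat g\,c_A(z,k_1,\dots,k_n)=c_A(gz,\hat gk_1g^{-1},\dots,\hat gk_ng^{-1}).
\end{equation}
By well-founded induction, $\widehat{g^{-1}}$ is inverse to $\hat g$.
\end{itemize}

\begin{definition}[Symmetric map]
A continuous map $k:N_\Gamma\to W_j$ is \textbf{symmetric} if $\tau k=k$ and
$\hat gk=kg$ for all $g\in\mathcal G$.
\end{definition}

Let $\Gamma=(x_1:C_1,\dots,x_l:C_l)$ be a context with types in $S$. For a long
normal form $\Gamma\vdash M:o_j$, define $M^c:N_\Gamma\to W_j$ by letting
$M^c(z)$ be the value of $M$ over $W$ when each $x_i$ is given the value
$\up^c_{C_i}z_i$. We can write
\begin{equation}\label{eq:nf}
M=x_p\,(\lambda\Delta_1.M_1)\cdots(\lambda\Delta_n.M_n),
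\end{equation}
where $C_p$ has arguments $B_1,\dots,B_n$, the context $\Delta_i$ lists the
arguments of $B_i$, and $\Gamma,\Delta_i\vdash M_i:o_{|B_i|}$ is a long normal
form. Note that $N_{\Gamma,\Delta_i}=N_\Gamma\times Z_{B_i}$. The definitions
of $\up$ and $\dn$ give
\begin{equation}\label{eq:Mc}
M^c(z)=c_{C_p}\bigl(z_p,\ M_1^c(z,-),\ \dots,\ M_n^c(z,-)\bigr).
\end{equation}

\begin{proposition}[Symmetric maps are terms]\label{prop:sym}
The assignment $M\mapsto M^c$ is injective on long normal forms
$\Gamma\vdash M:o_j$, and its image contains every symmetric map
$N_\Gamma\to W_j$.
\end{proposition}
\begin{proof}
Let $z^\Gamma\in N_\Gamma$ be the point which gives the $i$-th variable of type
$A$ the name $\nu_i\in N_A$, for each $A$. Then $z^{\Gamma,\Delta}$ extends
$z^\Gamma$.

Distinct variables of the same type receive distinct names. So, by
\eqref{eq:Mc}, the point $M^c(z^\Gamma)$ determines $x_p$. The map $M^c$ also
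determines each $M_i^c$. Injectivity follows by induction on $M$.

Let $k:N_\Gamma\to W_j$ be symmetric. We argue by well-founded induction on the
point $k(z^\Gamma)$, for all $\Gamma$, $j$ and $k$ at once. This point is fixed
by $\tau$, so it is not a leaf. It is thus an $A$-node for some $A$, with some
head $u$. If $g\in\mathcal G$ fixes $z^\Gamma$, then $\hat g$ fixes
$k(z^\Gamma)$, and so $gu=u$ by \eqref{eq:ghat}. By
Definition~\ref{def:names}(b), $u=z^\Gamma_p$ for some $p$ with $C_p=A$.

Consider the set of $z\in N_\Gamma$ such that $k(z)$ is an $A$-node with head
$z_p$. It is closed, because the $A$-nodes form a clopen set and $N_A$ is
Hausdorff. It is stable under $\mathcal G$ and contains $z^\Gamma$. The orbit
of $z^\Gamma$ is dense by Definition~\ref{def:names}(a), so this set is all of
$N_\Gamma$. Hence
\[ k(z)=c_A\bigl(z_p,\ k_1(z,-),\ \dots,\ k_n(z,-)\bigr) \]
for unique continuous maps $k_i:N_{\Gamma,\Delta_i}\to W_{|B_i|}$.

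Comparing components in $\tau k=k$ gives $\tau k_i=k_i$. Comparing them in
$\hat gk(z)=k(gz)$ gives $\hat gk_i(z,g^{-1}w)=k_i(gz,w)$. So each $k_i$ is
symmetric. Moreover $k_i(z^{\Gamma,\Delta_i})$ is a child of $k(z^\Gamma)$. By
induction $k_i=M_i^c$ for long normal forms $M_i$. By \eqref{eq:Mc}, $k=M^c$
for the term \eqref{eq:nf}.
\end{proof}

\section{Full completeness}
\label{sec:full}

\subsection{Dinatural transformations are terms}

We can now read off a term from a dinatural family at the free algebra, and
transport the result along homomorphisms.

\begin{proposition}\label{prop:local}
Let $T$ be an implicational type, let the $N_A$ $(A\in S)$ be name spaces, and
let $L\in\C$. Suppose that the free algebra $W$ on $L+L$ lies in $\C$.
\begin{enumerate}
\item\label{it:faith} Closed terms of type $T$ with the same value in $T(W)$
are $\beta\eta$-equal.
\item\label{it:loc} For each dinatural $\alpha:1\to T$ there is a closed term
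$M$ of type $T$ with the following property. If $E\in\C$ is a retract of $L$,
and $A(E)$ is a retract of $N_A$ for each $A\in S$, then $\alpha_E=M_E$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Gamma$ list the arguments of $T$, so that $Z_T=N_\Gamma$. A closed long
normal form of type $T$ is $M=\lambda\Gamma.M_0$, and $\dn_T^c(M_W)=M_0^c$. So
(\ref{it:faith}) follows from the injectivity in Proposition~\ref{prop:sym}.

For (\ref{it:loc}), we first show that $k=\beta^\alpha_W(c)$ is symmetric. By
Lemma~\ref{lem:beta}, we can apply Lemma~\ref{lem:hom} to $\beta^\alpha$ and
the isomorphisms $\tau$ and $\hat g$. This gives $\tau k=k$ and
$\hat gk=\beta^\alpha_W(c^g)$. By induction on $A$,
\[ \up^{c^g}_A(z)=\up^c_A(gz),\qquad \dn^{c^g}_A(y)=\dn^c_A(y)\circ g. \]
Indeed, the second equation for $A$ follows from the first for its arguments.
The first for $A$ follows from the second for its arguments, since the factors
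$g$ cancel the factors $g^{-1}$ in $c^g_A$. Hence $\beta^\alpha_W(c^g)=kg$, and
$k$ is symmetric. By Proposition~\ref{prop:sym}, $k=M_0^c$ for some $M_0$. Put
$M=\lambda\Gamma.M_0$, and regard it as a dinatural family. Then
\begin{equation}\label{eq:agree}
\beta^\alpha_W(c)=\beta^M_W(c).
\end{equation}

Now let $E$ be as stated. Choose maps $v_A:N_A\to A(E)$ with sections
$\sigma_A$. Let $B\in S$ have arguments $C_1,\dots,C_l$. For
$f\in E_{|B|}^{Z_B}$, define $f^\sigma\in B(E)$ by
\[ f^\sigma(a_1)\cdots(a_l)=f(\sigma_{C_1}a_1,\dots,\sigma_{C_l}a_l). \]
Make $E$ an algebra by
\[ d_A(z,f_1,\dots,f_n)=v_A(z)(f_1^\sigma)\cdots(f_n^\sigma). \]
We claim that $\up^d_A=v_A$ for all $A\in S$. Suppose that this holds for
smaller types, and let $B$ be an argument of $A$. Then
\begin{equation}\label{eq:dn}
\dn^d_B(y)(z_1,\dots,z_l)=y(v_{C_1}z_1)\cdots(v_{C_l}z_l),
\end{equation}
so $(\dn^d_By)^\sigma=y$. The claim for $A$ follows from the definitions of
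$\up_A$ and $d_A$. Consequently \eqref{eq:dn} also holds for $B=T$. Since the
$v_A$ are surjective, $\dn^d_T$ is injective.

Choose a retraction $L\to E$, use it on both copies of $L$, and extend it to a
homomorphism $\varepsilon:(W,c)\to(E,d)$. This is a split epimorphism in $\C$,
with a section through the leaves. Lemma~\ref{lem:hom} and \eqref{eq:agree}
give
\[ \dn^d_T(\alpha_E)=\varepsilon\circ\beta^\alpha_W(c)
   =\varepsilon\circ\beta^M_W(c)=\dn^d_T(M_E). \]
Hence $\alpha_E=M_E$.
\end{proof}

Let $\BB=\NN^{\NN}$ be Baire space. We also write $\BB$ for the object
$(\BB,\dots,\BB)$ of $\Pol^q$.

\begin{theorem}[Full completeness]\label{thm:full}
For $\C=\K_+^q$ and for $\C=\Pol^q$, the functor $\Lambda_q\to\DiNat(\C,\K)$ is
full and faithful. That is, every dinatural transformation between simple types
is denoted by a $\lambda$-term, unique up to $\beta\eta$-equality.
\end{theorem}
\begin{proof}
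The functor is cartesian closed, and each type is isomorphic to a finite
product of implicational types. So it suffices to treat arrows $1\to T$ with
$T$ implicational.

Let $W^0$ be the free algebra of Proposition~\ref{prop:local} for
$N_A=2^{\NN}$ and $L=(\NN,\dots,\NN)$. It lies in $\Pol^q\subseteq\C$ by
Proposition~\ref{prop:free}(\ref{it:pol}). Faithfulness follows from
Proposition~\ref{prop:local}(\ref{it:faith}). For fullness, let $\alpha:1\to T$
be dinatural.

\emph{The case $\C=\K_+^q$.} Let $E\in\C$ and put $L=E\times W^0$. The spaces
$A(L)$ are non-empty, so by Lemma~\ref{lem:names} they are retracts of name
spaces $N_A$. The free algebra on $L+L$ has leaves in each coordinate, so it
lies in $\C$. Proposition~\ref{prop:local}(\ref{it:loc}) gives a term $M$ with
$\alpha_L=M_L$. Both $E$ and $W^0$ are retracts of $L$, so
Lemma~\ref{lem:retract} gives $\alpha_E=M_E$ and $\alpha_{W^0}=M_{W^0}$. The
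second equation determines $M$ up to $\beta\eta$-equality. Hence one term
serves for all $E$.

\emph{The case $\C=\Pol^q$.} Apply Proposition~\ref{prop:local}(\ref{it:loc})
to $W^0$, obtaining a term $M$. If all the $E_j$ are finite then so are the
$A(E)$, and a non-empty finite space is a retract both of $\NN$ and of
$2^{\NN}$. So $\alpha_E=M_E$ for all such $E$. Define $p_n:\BB\to\BB$ by
\[ p_n(x)(i)=\min(x(i),n)\quad(i<n),\qquad p_n(x)(i)=0\quad(i\ge n). \]
This is an idempotent with finite image. Splitting it and using
Lemma~\ref{lem:retract}, we get
\[ T(p_n,p_n)\,\alpha_{\BB}=T(p_n,p_n)\,M_{\BB}. \]
Each coordinate is bounded on a compact subset of $\BB$, so $p_n\to1$ uniformly
on compact sets. Passing to the limit gives $\alpha_{\BB}=M_{\BB}$. Every
object of $\Pol^q$ is a retract of $\BB$, so $\alpha=M$ by
Lemma~\ref{lem:retract}.
\end{proof}

\begin{remark}
The empty space has to be excluded when there are two or more ground types. At
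the type $(o_1\to o_1)\to o_2\to o_2\to o_2$, choose the first projection when
$E_1$ is empty and the second otherwise. This is dinatural on $\K^2$, by the
argument in Theorem~\ref{thm:compose}(\ref{it:iff}), and it is not definable.
With one ground type the empty space does no harm: $T(\emptyset)$ has at most
one point, so every dinatural $1\to T$ on all of $\K$ is denoted by a term.
\end{remark}

\begin{remark}
Corollary~\ref{cor:ccc} covers types with sums and with arbitrary spaces as
constants. Theorem~\ref{thm:full} covers types built from $1$, $\times$ and
$\to$. We do not know whether it extends to sums.
\end{remark}

\subsection{Invariance under homeomorphisms}

Over Baire space, the hexagons at homeomorphisms imply all the others.

\begin{lemma}\label{lem:homeo}
Every continuous $h:\BB\to\BB$ is the limit of a sequence of homeomorphisms.
\end{lemma}
\begin{proof}
For a finite sequence $s$, let $[s]$ be the set of points extending it. Fix
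$n$. The clopen set $V_n=\{x\mid x(0)\le n\}$ is partitioned by the clopen sets
$V_n\cap h^{-1}[s]$, for $s\in\NN^n$. Every non-empty open subset of $\BB$ is
homeomorphic to $\BB$. So we can map each non-empty piece $V_n\cap h^{-1}[s]$
homeomorphically onto $[s^\frown0]$. The complement of the union of these
targets is a non-empty union of sets $[t]$ with $t\in\NN^{n+1}$. Map
$\BB\setminus V_n$ homeomorphically onto it. The result is a homeomorphism
$g_n$ of $\BB$ such that $g_n(x)$ and $h(x)$ agree in their first $n$
coordinates for all $x\in V_n$. A compact set lies in $V_n$ for all large $n$,
so $g_n\to h$ uniformly on compact sets.
\end{proof}

Let $F$ be a bivariant functor from $\Pol^q$ to $\K$. The group
$\Homeo(\BB)^q$ acts on $F(\BB,\BB)$ by $g\cdot a=F(g^{-1},g)\,a$. At function
types this is the usual action by conjugation.

\begin{proposition}\label{prop:inv}
The assignment $\alpha\mapsto\alpha_{\BB}$ is a bijection from the dinatural
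transformations $1\to F$ to the invariant points of $F(\BB,\BB)$.
\end{proposition}
\begin{proof}
For invertible $g$, the equation $g\cdot a=a$ is equivalent to
$F(1,g)a=F(g,1)a$. So $\alpha_{\BB}$ is invariant. It determines $\alpha$ by
Lemma~\ref{lem:retract}.

Let $a$ be invariant. By Lemma~\ref{lem:homeo} and continuity,
$F(1,u)a=F(u,1)a$ for every $u:\BB\to\BB$ in $\Pol^q$. For each $E$ choose
$i_E:E\to\BB$ and $r_E:\BB\to E$ with $r_Ei_E=1$, taking identities for
$E=\BB$. Put $\alpha_E=F(i_E,r_E)a$. Given $h:E\to E'$, let $u=i_{E'}hr_E$.
Then
\[ F(1,h)\,\alpha_E=F(i_E,r_{E'})F(1,u)\,a=F(i_E,r_{E'})F(u,1)\,a
   =F(h,1)\,\alpha_{E'}. \]
So $\alpha$ is dinatural, and $\alpha_{\BB}=a$.
\end{proof}

The spaces $T(\BB)$ are spaces of Kleene--Kreisel continuous functionals; see
\cite{ELS}. Proposition~\ref{prop:inv} and the case $\Pol^q$ of
Theorem~\ref{thm:full} give our last result.

\begin{corollary}[Definability by invariance]\label{cor:baire}
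Let $T$ be a simple type, with all ground types interpreted as Baire space. An
element of $T(\BB)$ is invariant under $\Homeo(\BB)^q$ if and only if it is the
value of a closed $\lambda$-term of type $T$. That term is unique up to
$\beta\eta$-equality. \qed
\end{corollary}

Under the propositions-as-types correspondence, the fixed points of this action
are therefore in bijection with the intuitionistic proofs of $T$, taken up to
$\beta\eta$-equality. For example, the only continuous operators on
$\BB^{\BB}$ which commute with conjugation by homeomorphisms are the iterates
$f\mapsto f^n$.

\appendix
\section{Background material}

\subsection{Compactly generated spaces}\label{app:k}

We refer to \cite{Steenrod} and \cite[\S VII.8]{MacLane}. A Hausdorff space is
\textbf{compactly generated} if a subset is closed whenever it meets every
compact set in a closed set. A function out of such a space is continuous if it
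is continuous on compact subsets. Metrisable spaces and compact Hausdorff
spaces are compactly generated. Each Hausdorff space has a compactly generated
refinement, which receives the same continuous maps from objects of $\K$. In
particular it has the same convergent sequences.

The category $\K$ is complete, cocomplete and cartesian closed. Limits and
subspaces carry the refinements of their usual topologies, coproducts are
disjoint unions, and $Y^X$ carries the refinement of the compact-open topology.
We use the following consequences.
\begin{itemize}
\item The functor $(-)^Z$ preserves limits and $Z^{(-)}$ takes colimits to
limits. So limits and colimits in $\K$ are enriched.
\item A sequence in a limit converges if and only if its components do. For
metric $Y$, a sequence in $Y^X$ converges if and only if it converges uniformly
on compact sets.
\item Finite products, finite disjoint unions, constant functors and the
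functors $(-)^Z$ preserve limits of towers and inclusions of subspaces.
\item A finite product of dense subsets is dense, as one sees by taking
closures in one coordinate at a time.
\end{itemize}

\subsection{Zero-dimensional Polish spaces}\label{app:polish}

We refer to \cite[\S\S2--4 and 7]{Kechris}. Every space in $\Pol$ is
homeomorphic to a closed subspace of $\BB$, and every non-empty closed subspace
of $\BB$ is a retract of $\BB$. Every non-empty open subset of $\BB$ is
homeomorphic to $\BB$. The class $\Pol$ is closed under countable products,
non-empty countable disjoint unions, and non-empty open or closed subspaces. If
$P\in\Pol$ and $K$ is compact and metrisable, then $P^K$ is Polish for the
uniform metric. It is zero-dimensional, because a complete ultrametric on $P$
induces one on $P^K$. All these spaces are metrisable, so the constructions
agree with those of $\K$.

\subsection{Simple types}\label{app:lambda}

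Simple types are generated from $o_1,\dots,o_q$ by $1$, $\times$ and $\to$.
They are the objects of the free cartesian closed category $\Lambda_q$, whose
arrows $A\to B$ are the $\beta\eta$-classes of terms $x:A\vdash M:B$
\cite{LS}. Currying and distributing $\to$ over finite products shows that each
type is isomorphic to a finite product of implicational types. A term of
implicational type in an implicational context is $\beta\eta$-equal to a
\textbf{long normal form}. This is a term
$\lambda\Delta.\,x\,P_1\cdots P_n$ in which $x$ is a variable, the body
$x\,P_1\cdots P_n$ has ground type, and the $P_i$ are long normal forms.

\end{document}
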